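\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ui}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{An exact Borel--Cantelli law for sequences of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any sequence of shrinking balls in a space with a non-atomic doubling
measure, we determine up to a null set which points lie in infinitely many of
them. They are the points of divergence of an explicit series built from the
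sizes of the balls and the distances between their centers. The law contains
the characterization of Borel--Cantelli (BC) sequences due to Boshernitzan and
Chaika, which concerns all sequences of radii at once and assumes Ahlfors
regularity.

We then find all $\alpha$ for which $n^2\alpha \bmod 1$ is BC. The transition
occurs at irrationality exponent $3$, where the answer depends on how the
denominators of the convergents factor. We also prove a zero--one law for
translations of tori that holds for every matrix and every monotone function
tending to $0$, removing a regularity hypothesis of Kim and Neckrasov.
\end{abstract}
\maketitle

\section{Set up}

Let $\lambda$ be Lebesgue measure on $\ui=[0,1)=\R/\Z$, let $\|\cdot\|$ be the
distance to the nearest integer, and put $B(x,r)=\{y\in\ui:\|x-y\|<r\}$. Call
${\bf a}=\{a_n\}$ \emph{admissible} if $1\ge a_1\ge a_2\ge\dots>0$ and
$a_n\to0$, and \emph{standard} if moreover $\sum a_n=\infty$. For a sequence
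${\bf x}=\{x_n\}$ in $\ui$ write
\[
L({\bf x},{\bf a})=\limsup_{n\to\infty}B(x_n,a_n),\qquad
U(N,t)=\bigcup_{n\le N}B(x_n,t),\qquad U_N=U(N,1/N).
\]

\begin{defn}[\cite{BC}]
The sequence $\bf x$ is \emph{Borel--Cantelli} (BC) if $L({\bf x},{\bf a})$ has
full measure whenever $\bf a$ is standard.
\end{defn}

Such sequences were studied earlier by Lesca, de Mathan and Reversat under the
name \emph{eutaxic}; see \cite{Rev,Dur}. The main theorem of Boshernitzan and
Chaika \cite[Theorems 3 and 6]{BC} says that $\bf x$ fails to be BC exactly
when, for some infinite $A\subset\mathbb N$, the function
\begin{equation}\label{fA}
f_A(z)=\liminf_{r\to0^+}\ \limsup_{N\in A}\
\frac{\lambda(U_N\cap B(z,r))}{\lambda(B(z,r))}
\end{equation}
vanishes on a set of positive measure. They prove this in $\ui$ and in Ahlfors
regular spaces. The theorem decides whether some standard $\bf a$ fails. It
does not say which ones fail, or what $L({\bf x},{\bf a})$ is for a given
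$\bf a$. Our first purpose is to answer these questions.

For a given sequence of balls in a doubling space, Beresnevich and Velani
\cite{BV} showed that full or positive measure of the limsup set is equivalent
to the existence of suitable quasi-independent subsequences. Explicit tests are
known for translations. Kurzweil \cite{Kur} treated the badly approximable
ones, and Fuchs and Kim \cite{FK} treated all irrational rotations. Kim and
Neckrasov \cite{KN} recently treated all matrices, for approximating functions
that decay by a fixed factor on each dyadic interval.

For the squares $n^2\alpha$ there has been no analogue of Kurzweil's
characterization. It is observed in \cite{BC} that this sequence is BC for
almost every $\alpha$, by \cite{RS}, and is not BC for a residual set of
$\alpha$. The best explicit sufficient condition we know of is
$|\alpha-p/q|\gg q^{-9/4}$, which can be read off from Heath-Brown's pair
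correlation bound \cite[Theorem 2]{HB}.

We prove the following.
\begin{enumerate}
\item Two series tests, each of which determines $L({\bf x},{\bf a})$ up to a
null set for all $\bf x$ and $\bf a$ (Theorem \ref{law}). They hold for every
non-atomic doubling measure (Theorem \ref{gen}).
\item A description, in the same generality, of the sets that some standard
sequence misses, and hence of the BC sequences (Theorem \ref{bc}).
\item A necessary and sufficient condition on $\alpha$ for $n^2\alpha$ to be BC
(Theorem \ref{squares}). In particular the exponent $9/4$ can be replaced by
any number below $3$, and by no number $\ge3$.
\item The zero--one law of \cite{KN} without its regularity hypothesis
(Theorem \ref{tori}).
\end{enumerate}
We do not settle the conjecture in \cite{BC} that $n\log n\bmod1$ is BC; see
Example \ref{conj}.

Section 2 states the results in $\ui$ and treats the squares. Section 3 proves
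the general law in doubling spaces, and Section 4 deals with tori. Section 5
recovers the theorem of \cite{BC} and shows that $f_A$ is measurable, as asked
in \cite[Question 1]{BC}. All sets are Borel, and we make no attempt to
optimize constants.

\section{$[0,1)$ and Lebesgue measure}

Fix $\bf x$ and an admissible $\bf a$. We go through the centers in order and
discard those that come too close to a center already kept.

\begin{defn}\label{defW}
Define numbers $b_n$ and a set $\cN\subset\mathbb N$ recursively by
\[
b_n=\min\big(\{1\}\cup\{\|x_n-x_m\|: m<n,\ m\in\cN\}\big),\qquad
n\in\cN\iff b_n\ge a_n .
\]
For a point $y$ and a set $E$ put
\[
W(y)=\sum_{n\in\cN}\frac{a_n}{b_n}\,\one_{B(x_n,b_n)}(y),\qquad
S(E)=\sum_{N\ge1}(a_N-a_{N+1})\,\kappa_E(N),
\]
where $\kappa_E(N)=\sup_{0<t\le1}\lambda(E\cap U(N,t))/t$.
\end{defn}

One may think of $\kappa_E(N)$ as the number of the first $N$ centers that are
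effective for $E$. If $\kappa_E(N)=N$ for all $N$, then $S(E)=\sum a_n$.

\begin{thm}\label{law}
Let $\bf x$ be any sequence and let $\bf a$ be admissible.
\begin{enumerate}
\item[(i)] Up to a null set, $L({\bf x},{\bf a})=\{y:W(y)=\infty\}$.
\item[(ii)] A set $E$ meets $L({\bf x},{\bf a})$ in a null set if and only if
almost all of $E$ is covered by countably many sets $F$ with $S(F)<\infty$.
In particular, $L({\bf x},{\bf a})$ has full measure if and only if
$S(E)=\infty$ for every $E$ of positive measure.
\end{enumerate}
\end{thm}

\begin{rem}
Monotonicity is no restriction here, since any sequence of balls with radii
tending to $0$ can be rearranged. Part (i) is modelled on L\'evy's conditional
Borel--Cantelli lemma, with $a_n/b_n$ in the role of the conditional
probability of the $n$th ball.
\end{rem}

\begin{thm}\label{bc}
Let $E$ have finite measure. There is a standard $\bf a$ with
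$\lambda(E\cap L({\bf x},{\bf a}))=0$ if and only if
$\liminf_N\lambda(E\cap U_N)=0$. Hence $\bf x$ is BC if and only if
$\liminf_N\lambda(E\cap U_N)>0$ for every $E$ of positive measure.
\end{thm}

Both theorems are proved in Section 3. Here we draw consequences. The first
needs only a bound on close pairs, and only along a positive proportion of the
indices. Write $e(x)=e^{2\pi ix}$.

\begin{cor}\label{pairs}
Suppose that for each large $N$ there is a set $\cG_N\subset\{1,\dots,N\}$ with
$|\cG_N|\gg N$ such that $\sum_{n\in\cG_N}e(hx_n)=o(N)$ for each integer
$h\ne0$, and
\[
\#\{(m,n)\in\cG_N^2:\|x_m-x_n\|\le2/N\}\ll N .
\]
Then $\bf x$ is BC.
\end{cor}

\begin{proof}
Let $g_N=\frac N{2|\cG_N|}\sum_{n\in\cG_N}\one_{B(x_n,1/N)}$. These functions
have integral $1$, they are bounded in $L^2$, and each of their other Fourier
coefficients tends to $0$. So $g_N\to1$ weakly in $L^2$, and
\[
\lambda(E)+o(1)=\int_Eg_N\le\|g_N\|_2\,\lambda(E\cap U_N)^{1/2}.
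\]
Now apply Theorem \ref{bc}.
\end{proof}

\begin{ex}\label{conj}
The sequences $n^{1/3}$, $(\log n)^2$ and $n\log n$ are conjectured in
\cite{BC} to be BC. The first two are uniformly distributed and are now known
to have Poissonian pair correlation \cite{LST,LT}, which settles them. The work
\cite{TZZ} likewise settles $\alpha n\log n$ for almost every $\alpha$. We have
no proof for $\alpha=1$.
\end{ex}

We turn to the squares. Let $\tau(q)$ and $\omega(q)$ count the divisors and
the distinct prime factors of $q$, and put
\[
\varrho_q(n)=\#\{m\bmod q: m^2\equiv n^2 \bmod q\}.
\]

\begin{thm}\label{squares}
Let $\alpha$ be irrational. The sequence $n^2\alpha\bmod1$ is BC if and only if
there is $C>0$ such that every convergent $p/q$ of $\alpha$ satisfies
\begin{equation}\label{cond}
\#\Big\{n\bmod q:\ \varrho_q(n)\le Cq\,\big|\alpha-\tfrac pq\big|^{1/3}\Big\}
\ge\frac qC .
\end{equation}
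\end{thm}

\begin{cor}\label{three}
Let $p/q$ range over the convergents of an irrational $\alpha$.
\begin{enumerate}
\item[(a)] If $|\alpha-p/q|\gg\tau(q)^3q^{-3}$, then $n^2\alpha$ is BC. This
holds whenever the irrationality exponent of $\alpha$ is less than $3$.
\item[(b)] If $\inf q^3|\alpha-p/q|=0$, then $n^2\alpha$ is not BC.
\item[(c)] The set of $\alpha$ for which $n^2\alpha$ is not BC has Hausdorff
dimension $2/3$.
\item[(d)] There is $\alpha$ with $\inf q^3|\alpha-p/q|>0$ for which
$n^2\alpha$ is not BC.
\end{enumerate}
\end{cor}

The proofs take up the rest of this section. The key estimate is a bound for
close pairs that is uniform in $\alpha$: all of the excess comes from a single
convergent. We follow the approach of \cite[Section 5]{HB}, which counts
primitive lattice points after removing common factors. The device of moving a
factor from one variable to the other is also adapted from there.

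\begin{prop}\label{key}
Let $\alpha\in\R$ and $M\ge2$. Consider the integer triples $(u,v,w)$ with
$1\le u,v\le M$ and $|\alpha uv-w|\le4/M$. Apart from $O(M)$ of them, they all
have the same ratio $w/(uv)$, and this ratio is a convergent of $\alpha$. The
implied constant is absolute.
\end{prop}

\begin{lem}\label{lattice}
For $\beta\in\R$ and $X,\Delta>0$, at most $1+4X\Delta$ coprime pairs $(k,w)$
satisfy $1\le k\le X$ and $|\beta k-w|\le\Delta$.
\end{lem}

\begin{proof}
Order the pairs by slope. Consecutive pairs span, with the origin,
non-overlapping triangles of area at least $1/2$. These lie in a parallelogram
of area $2X\Delta$.
\end{proof}

We also use the standard upper bound sieve \cite[Theorem 2.2]{HR}: if
$2\le y\le z\le X$, then $O(X\log y/\log z)$ positive integers up to $X$ have
no prime factor in $(y,z]$.

\begin{proof}[Proof of Proposition \ref{key}]
Let $g=\gcd(uv,w)$, and write $w/(uv)=p/q$ in lowest terms. Then $q\le M^2/g$
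and $|q\alpha-p|\le4/(Mg)$. If $g>3\sqrt M$, then $q|q\alpha-p|<4/9$, so $p/q$
is a convergent by Legendre's theorem. Two such fractions satisfy
$|pq'-p'q|<8/9$, so they coincide.

It remains to count the triples with $g\le3\sqrt M$. Write $g=g_1g_2$ with
$g_1\mid u$ and $g_2\mid v$, and divide $u,v,w$ by $g_1,g_2,g$. With
$M_i=M/g_i$ and $\Delta=4/(Mg)$, we obtain a triple satisfying
\begin{equation}\label{prim}
1\le u\le M_1,\quad 1\le v\le M_2,\quad \gcd(uv,w)=1,\quad
|\alpha uv-w|\le\Delta .
\end{equation}
We show that \eqref{prim} has $O(Mg^{-19/16})$ solutions. This suffices, since
$\sum\tau(g)g^{-19/16}$ converges. By symmetry assume $g_2\ge\sqrt g$. Note
that $M_1M_2\Delta=4M/g^2$.

Suppose first that $g>M^{1/10}$. By Lemma \ref{lattice} there are $O(M/g^2)$
possible pairs $(uv,w)$. Each comes from $\tau(uv)\ll M^{1/20}\le g^{1/2}$
triples, which is enough.

Now let $g\le M^{1/10}$, and put $P=2g^2$ and $z=P^4\exp(g^{3/4})$. There are
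$O(P^4)=O(Mg^{-2})$ solutions with $uv\le P^2$. For any other solution,
multiply the prime factors of $uv$ in increasing order, with multiplicity,
until the product first exceeds $P^2$. Call this product $t$. It depends only
on $uv$. We have $t=t'\ell$, where $t'\le P^2$ and $\ell$ is the last prime
used, so $\tau(t)\le2\tau(t')\ll g^{1/16}$.

\emph{Solutions with $t\le P^2z$.} Since $t\mid uv$ and $t>P^2$, some divisor
$s>P$ of $t$ divides $u$ or $v$. Consider the solutions for which there is such
an $s$ with $s\mid v$ and $J<s\le2J$, where $J=2^iP$ and $i\ge0$. Send
$(u,v,w)$ to $(us,v/s,w)$. The image determines $uv$ and hence $t$, so this map
is $O(g^{1/16})$-to-one. There are at most $M_2/J$ values of $v/s$. For each of
them, Lemma \ref{lattice} leaves at most $1+8JM_1\Delta$ pairs $(us,w)$, and
$JM_1\Delta\ge PM_1\Delta\ge1$. So there are $O(M_1M_2\Delta)$ images. The case
$s\mid u$ is the same, because $PM_2\Delta\ge1$. There are
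$O(\log(P^2z))=O(g^{3/4})$ values of $J$, so the total is
\[
\ll g^{1/16}\cdot g^{3/4}\cdot Mg^{-2}=Mg^{-19/16}.
\]

\emph{Solutions with $t>P^2z$.} Here $z<\ell\le M$, and $uv$ has no prime factor
in $(P^2,z]$. Since $P^2\le\sqrt z\le M^{9/10}\le M_2$, the sieve leaves
\[
\ll M_2\frac{\log P}{\log z}\ll Mg^{-5/4}\log2g
\]
values of $v$. Each gives $O(1)$ pairs $(u,w)$ by Lemma \ref{lattice}, because
$M_1\Delta\le4$.
\end{proof}

The pairs that belong to the exceptional convergent are governed by
\[
\sigma_q(h)=\#\{u\bmod q: q\mid u(u+h)\}.
\]
Substituting $m=n+u$ shows that $\varrho_q(n)=\sigma_q(2n)$.

\begin{lem}\label{local}
\begin{enumerate}
\item[(i)] $\varrho_q(n)$ depends only on $\gcd(n,q)$, and
$\varrho_q(n)\ge2^{\omega(q)-\omega(\gcd(n,q))-1}$.
\item[(ii)] If $q\mid uv$, then $\sigma_q(v-u)$ depends only on $\gcd(u,q)$ and
$\gcd(v,q)$.
\item[(iii)] At most $qY$ pairs $(u,v)\bmod q$ have $q\mid uv$ and
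$\sigma_q(v-u)\le Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sigma_q(h)$ is multiplicative in $q$. Let $q=\ell^j$ with $\ell$
prime. If $\ell^s$ exactly divides $h$ and $2s<j$, the solutions are
$u\equiv0,-h\bmod\ell^{j-s}$, so $\sigma_q(h)=2\ell^s$. If
$\ell^{\lceil j/2\rceil}\mid h$, they are the multiples of
$\ell^{\lceil j/2\rceil}$, so $\sigma_q(h)=\ell^{\lfloor j/2\rfloor}$. This
gives (i).

For (ii), let $\ell^j\mid uv$ and let $s$ be the smaller of the $\ell$-adic
valuations of $u$ and $v$. If $2s<j$, the two valuations differ, so $\ell^s$
exactly divides $v-u$. Otherwise $\ell^{\lceil j/2\rceil}\mid v-u$.

The count in (iii) is the sum of those $\sigma_q(h)$, $h\bmod q$, that are at
most $Y$.
\end{proof}

For $d\mid q$ and $X>0$, inclusion and exclusion gives
\begin{equation}\label{gcdcount}
\Big|\#\{1\le u\le X:\gcd(u,q)=d\}-X\frac{\varphi(q/d)}q\Big|\le2^{\omega(q)} .
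\end{equation}
For a convergent $p/q$ we write $\eta=|\alpha-p/q|$ and $T=q\eta^{1/3}$.

\begin{lem}\label{Tlarge}
If \eqref{cond} holds, then $T\gg_C2^{9\omega(q)/10}$. In particular
$\eta\gg_Cq^{-3}$.
\end{lem}

\begin{proof}
The mean of $\omega(\gcd(n,q))$ over $n\bmod q$ is
$\sum_{\ell\mid q}1/\ell\le\log(\omega(q)+1)$. By Markov's inequality, some $n$
counted in \eqref{cond} has $\omega(\gcd(n,q))\le C\log(\omega(q)+1)$. Apply
Lemma \ref{local}(i) to this $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squares}]
Suppose that for every $C$ some convergent violates \eqref{cond}. Its
denominator $q$ tends to infinity with $C$. Let
$N=\lfloor\eta^{-1/3}\rfloor=\lfloor q/T\rfloor$, so that $N\gg q^{2/3}$. For
$n\le N$ we have $|n^2\alpha-n^2p/q|\le1/N$, and therefore
\[
\lambda(U_N)\le\frac4N\,\#\{n^2\bmod q:n\le N\}.
\]
By Lemma \ref{local}(i) and \eqref{gcdcount}, at most $N/C+\tau(q)^2$ integers
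$n\le N$ have $\varrho_q(n)\le CT$. The others give at most $q/(CT)\le2N/C$
residues $n^2$, since each of these has more than $CT$ square roots. Hence
$\lambda(U_N)\le12/C+o(1)$ as $C\to\infty$, and the sequence is not BC by
Theorem \ref{bc}.

Conversely, assume \eqref{cond} for all convergents. Constants may now depend
on $C$. We construct sets $\cG_N\subset(N/2,N]$ as in Corollary \ref{pairs}.

To a pair $N/2<n<m\le N$ with $\|\alpha(m^2-n^2)\|\le2/N$ attach $u=m-n$ and
$v=m+n$, and apply Proposition \ref{key} with $M=2N$. Apart from $O(N)$ pairs,
we have $q\mid uv$ and $uv\eta\le2/N$ for one convergent $p/q$, which depends
on $N$. Call these pairs \emph{exceptional}. Since $v>N$, they satisfy
\[
u\le u_0:=\min\{N,2/(N^2\eta)\},\qquad v\le2N .
\]
Put $H=q/u_0$. As $u_0^3\le2/\eta$, we have $H\ge T/2$. For each $d\mid q$,
\begin{equation}\label{split}
\#\{1\le u\le u_0,\ 1\le v\le2N:\ d\mid u,\ (q/d)\mid v\}\le2N/H .
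\end{equation}
So there are at most $2\tau(q)N/H$ exceptional pairs. If there are none, or if
$H\ge\tau(q)$, take $\cG_N$ to be all integers in $(N/2,N]$. The exponential
sums are then $o(N)$ by Weyl's equidistribution theorem.

Suppose now that $H<\tau(q)$. Then $N\ge u_0>q/\tau(q)$, and Lemma \ref{Tlarge}
gives $N^2\le2/(u_0\eta)\ll q^2\tau(q)$. Also $T<2\tau(q)$. So as $N\to\infty$
through such values, $q\to\infty$ and
\begin{equation}\label{critical}
N=q^{1+o(1)},\qquad\eta=q^{-3+o(1)}.
\end{equation}
Take $\cG_N=\{N/2<n\le N:\varrho_q(n)\le CT\}$. By \eqref{cond} and
\eqref{gcdcount}, $|\cG_N|\ge N/(2C)-o(N)$.

\emph{Close pairs.} An exceptional pair in $\cG_N$ has
$\sigma_q(v-u)=\varrho_q(n)\le CT$. Write $\omega=\omega(q)$ and $Z=4^\omega H$.
By Rankin's trick, the number of divisors of $q$ not exceeding $Z$ is at most
\[
Z^{1/4}\prod_{\ell\mid q}(1-\ell^{-1/4})^{-1}
\le H^{1/4}\,2^{\omega/2}\exp(O(\omega^{3/4}))\ll H .
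\]
The last step uses $H\gg2^{9\omega/10}$, from Lemma \ref{Tlarge}. By
\eqref{split}, only $O(N)$ exceptional pairs have $q/\gcd(u,q)\le Z$ or
$q/\gcd(v,q)\le Z$.

If instead $q/d>Z$ and $X\ge u_0$, the main term in \eqref{gcdcount} is at
least $(Z/H)2^{-\omega}=2^\omega$. So the count there is at most twice the main
term. Apply this with $X=u_0$ and with $X=2N$, and sum over the possible values
of $\gcd(u,q)$ and $\gcd(v,q)$, using Lemma \ref{local}(ii) and (iii). The
number of remaining exceptional pairs in $\cG_N$ is at most
\[
4\cdot\frac{u_0\cdot2N}{q^2}\cdot qCT=\frac{8CNT}H\le16CN .
\]

\emph{Exponential sums.} By Lemma \ref{local}(i) and M\"obius inversion, the
indicator of $\varrho_q(n)\le CT$ equals $\sum_{d\mid\gcd(n,q)}f(d)$ for some
$f$ with $|f(d)|\le\tau(q)$. Thus, for fixed $h\neq0$,
\[
\Big|\sum_{n\in\cG_N}e(h\alpha n^2)\Big|
\le\tau(q)\sum_{d\mid q}\Big|\sum_{N/(2d)<k\le N/d}e(hd^2\alpha k^2)\Big| .
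\]
For $d>q^{1/10}$ the inner sum is at most $Nq^{-1/10}$. For $d\le q^{1/10}$,
let $a/r$ be $hd^2p/q$ in lowest terms. Then $q^{4/5}/|h|\le r\le q$, and
$|hd^2\alpha-a/r|\le r^{-2}$ for large $N$ by \eqref{critical}. Weyl's
inequality \cite[Lemma 2.4]{Vau} gives
\[
\sum_{k\le X}e(hd^2\alpha k^2)\ll_\epsilon
X^{1+\epsilon}(X^{-1}+r^{-1}+rX^{-2})^{1/2}.
\]
For $X=N/d$ and $X=N/(2d)$, and small $\epsilon$, this is $O_h(Nq^{-1/3})$.
The total is $O_h(\tau(q)^2Nq^{-1/10})=o(N)$, and Corollary \ref{pairs} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
The mean of $\varrho_q(n)$ is at most
$\frac2q\sum_h\sigma_q(h)=\frac2q\sum_u\gcd(u,q)\le2\tau(q)$, where the sums run
over residues mod $q$. So at least half of all $n$ have
$\varrho_q(n)\le4\tau(q)$, which gives (a). Part (b) holds because
$\varrho_q(n)\ge1$. Part (c) follows from (a), (b) and the
Jarn\'\i k--Besicovitch theorem.

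For (d), perform the following step for $j=1,2,\dots$. Append partial quotients
equal to $1$ until the last denominator $q_{k-1}$ is so large that some product
$D\le q_{k-1}$ of $j$ distinct primes is coprime to it. Choose the next partial
quotient in $[1,D]$ so that $D\mid q_k$, and let the one after it be $q_k$. Then
$q_{i+1}\le2q_i^2$ for all $i$, so $\inf q^3\eta>0$. At $q=q_k$ we have
$T\le1$ and $\omega(q)\ge j$. By Lemma \ref{Tlarge}, no $C$ works in
\eqref{cond}.
\end{proof}

\section{Generalizing}

Let $(X,d)$ be a metric space with open balls $B_d(x,r)$. Let $\mu$ be a Borel
measure without atoms, scaled so that $1\le\mu(X)\le\infty$, which is
\emph{doubling}:
\[
0<\mu(B_d(x,2r))\le D\,\mu(B_d(x,r))<\infty\qquad(x\in X,\ r>0).
\]
Following Mac\'\i as and Segovia \cite{MS}, we measure distance by mass.

\begin{defn}
Put $m(x,y)=\mu(B_d(x,d(x,y)))$. A \emph{gauge} is a symmetric Borel function
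$\delta$ on $X\times X$ with $C^{-1}m\le\delta\le Cm$ for some $C\ge1$. In this
section $B(x,t)=\{y:\delta(x,y)<t\}$.
\end{defn}

\begin{ex}
The function $m(x,y)+m(y,x)$ is always a gauge. On $\ui$ we may take
$\|x-y\|$. On an Ahlfors regular space of dimension $s$ we may take $d^s$, and
then $B(x,a)=B_d(x,a^{1/s})$ is the ball used in \cite{BC}.
\end{ex}

Define $L({\bf x},{\bf a})$, $U(N,t)$, $W$, $S$ and the BC property as before,
with $\mu$ for $\lambda$ and $\delta(x,y)$ for $\|x-y\|$. Full measure means
that the complement is null.

\begin{thm}\label{gen}
Theorems \ref{law} and \ref{bc} hold for every non-atomic doubling measure and
every gauge.
\end{thm}

The proof follows three lemmas. The first two are well known.

\begin{lem}\label{gauge}
There is $K\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] $\delta(x,z)\le K\max\{\delta(x,y),\delta(y,z)\}$, and
$\delta(x,y)>0$ for $x\ne y$.
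\item[(ii)] $\mu(B(x,t))\le Kt$ for all $t>0$, and $\mu(B(x,t))\ge t/K$ for
$t\le1$.
\item[(iii)] For any set $E$, almost every $y\in E$ is a \emph{density point}:
$\mu(B(y,t)\setminus E)=o(t)$ as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r=\max\{d(x,y),d(y,z)\}$, then $B_d(x,d(x,z))\subset B_d(y,3r)$. Hence
$m(x,z)\le D^2\max\{m(y,x),m(y,z)\}$, which gives (i).

For $0<s<\mu(X)$ let $R=\sup\{r:\mu(B_d(x,r))<s\}$, which is positive and
finite. The set $\{y:m(x,y)<s\}$ lies between $B_d(x,R)$ and $B_d(x,2R)$. Both
balls have measure in $[s/D,Ds]$, which gives (ii). Since $R\to0$ as $s\to0$,
part (iii) follows from the Lebesgue density theorem for doubling measures
\cite[Theorem 1.8]{Hei}.
\end{proof}

\begin{lem}[Cassels; see \cite{Cas,BDGW}]\label{cassels}
If $t_n>0$, $t_n\to0$ and $C\ge1$, then $\limsup B(x_n,Ct_n)$ and
$\limsup B(x_n,t_n)$ differ by a null set.
\end{lem}

\begin{proof}
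Let $E=X\setminus\bigcup_{n\ge k}B(x_n,t_n)$. If $y\in B(x_n,Ct_n)$ with $n$
large, then $B(x_n,t_n)\subset B(y,KCt_n)\setminus E$, and this ball has measure
at least $t_n/K$. So no density point of $E$ lies in $\limsup B(x_n,Ct_n)$. Take
the union over $k$.
\end{proof}

\begin{rem}
A metric ball of measure $a$ centered at $x$ lies between $B(x,a/C)$ and
$B(x,2Ca)$. So, by Lemma \ref{cassels} and a rearrangement, Theorem \ref{gen}
determines the limsup set of any sequence of metric balls whose measures tend
to $0$.
\end{rem}

Fix $\bf x$, an admissible $\bf a$ and a point $y_0$. Write
$L=L({\bf x},{\bf a})$, $B_n=B(x_n,a_n)$ and
\[
E_k=B(y_0,k)\setminus\bigcup_{n\ge k}B(x_n,K^2a_n).
\]
The sets $E_k$ increase. By Lemma \ref{cassels} their union is $X\setminus L$,
up to a null set. If $B(x_n,1)$ meets $E_k$, then $B_n\subset B(y_0,K^2k)$.
Lemma \ref{gauge}(ii) therefore shows:
\begin{equation}\label{pack}
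\begin{gathered}
\text{if the balls $B_n$, $n\in\cV$, are disjoint and each $B(x_n,1)$ meets
$E_k$,}\\
\text{then }\textstyle\sum_{n\in\cV}a_n<\infty .
\end{gathered}
\end{equation}
The next lemma is the key step. It rests on the greedy selection from Vitali's
covering lemma.

\begin{lem}\label{keygen}
$S(E_k)<\infty$ for every $k$.
\end{lem}

\begin{proof}
Go in order through the indices $n\ge k$ for which $B(x_n,1)$ meets $E_k$. Put
$n$ in $\cV$ if $B_n$ is disjoint from the balls already selected. Let
$\nu(N)=\#(\cV\cap[1,N])$.

Suppose $y\in E_k\cap B(x_n,t)$ with $k\le n\le N$ and $t\le1$. Then $B_n$ meets
$B_j$ for some $j\in\cV$ with $j\le n$. So $\delta(x_j,x_n)<Ka_j$, and
\[
\delta(x_j,y)<K\max\{Ka_j,t\}.
\]
Since $y\notin B(x_j,K^2a_j)$, the maximum equals $t$, and $y\in B(x_j,Kt)$.
Thus $E_k\cap U(N,t)$ is covered by at most $k+\nu(N)$ balls of the form
$B(x_j,Kt)$. Hence $\kappa_{E_k}(N)\le K^2(k+\nu(N))$. Finally,
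$\sum_N(a_N-a_{N+1})\nu(N)=\sum_{j\in\cV}a_j$, which is finite by \eqref{pack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
\emph{Theorem \ref{law}(ii).} If $\mu(E\cap L)=0$, the sets $E_k$ cover almost
all of $E$, and Lemma \ref{keygen} applies.

Conversely, let $S(F)<\infty$, and put $N(s)=\#\{n:a_n>s\}$. Then
$S(F)=\int_0^1\kappa_F(N(s))\,ds$, with $\kappa_F(0)=0$. The integrand is
non-increasing, so
\[
\sum_{j\ge1}\mu\big(F\cap U(N(2^{-j}),2^{1-j})\big)
\le\sum_{j\ge1}2^{1-j}\kappa_F(N(2^{-j}))\le4S(F).
\]
The finitely many $B_n$ with $2^{-j}<a_n\le2^{1-j}$ lie in
$U(N(2^{-j}),2^{1-j})$. So $\mu(F\cap L)=0$ by the Borel--Cantelli lemma.

\emph{Theorem \ref{law}(i).} For $n\in\cN$ put $D_n=B(x_n,b_n)\supset B_n$. We
first show that $W<\infty$ almost everywhere on $E_k$. Let $\cV$ consist of the
$n\in\cN$ with $n\ge k$ for which $D_n$ meets $E_k$. Suppose $j<n$ are in $\cV$
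and $B_j$ meets $B_n$. Then $b_n\le\delta(x_j,x_n)<Ka_j$, so
$D_n\subset B(x_j,K^2a_j)$. This is impossible, as that ball misses $E_k$.
Hence \eqref{pack} applies, and
\[
\int_{E_k}W\,d\mu\le Kk+K\sum_{n\in\cV}a_n<\infty .
\]
So $W<\infty$ almost everywhere outside $L$.

For the converse, we check that the discarded balls do not matter. Let $y\in L$
be different from all the centers. Whenever $y\in B_n$, there is $j\in\cN$ with
$j\le n$ and $\delta(x_j,x_n)<a_n$. Then $\delta(x_j,y)<Ka_n\le Ka_j$. Since
$a_n\to0$ and $\delta(x_j,y)>0$, infinitely many different $j$ occur. By Lemma
\ref{cassels}, almost every point of $L$ lies in $B_n$ for infinitely many
$n\in\cN$.

Now let $E=\{y\in B(y_0,k):W(y)\le k\}$ and
\[
\cG=\{n\in\cN:\mu(E\cap D_n)\ge b_n/(2K)\}.
\]
Then $\sum_{n\in\cG}a_n\le2K\int_EW\,d\mu<\infty$, so $\limsup_{n\in\cG}B_n$ is
null. Let $y$ be a density point of $E$ that lies in $B_n$ for infinitely many
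$n\in\cN$. Any two such indices $j<n$ satisfy $b_n\le\delta(x_j,x_n)<Ka_j$, so
$b_n\to0$ along them. Since $D_n\subset B(y,Kb_n)$, we get
$\mu(D_n\setminus E)=o(b_n)$, and all large such $n$ belong to $\cG$. Therefore
$\mu(E\cap L)=0$. As $k$ is arbitrary, $W=\infty$ almost everywhere on $L$.

\emph{Theorem \ref{bc}.} Let $\bf a$ be standard and $\mu(E\cap L)=0$. We have
$\kappa_{E_k}(N)\ge N\mu(E_k\cap U_N)$ and
$\sum N(a_N-a_{N+1})=\sum a_n=\infty$. So Lemma \ref{keygen} forces
$\liminf_N\mu(E_k\cap U_N)=0$. Since $\mu(E\setminus E_k)\to0$, it follows that
$\liminf_N\mu(E\cap U_N)=0$.

For the converse we use the test sequences of \cite{BC}. Choose
$N_j\ge2N_{j-1}$ with $\mu(E\cap U_{N_j})<2^{-j}$, and let $a_n=1/N_j$ for
$N_{j-1}<n\le N_j$, where $N_0=0$. This sequence is standard, and
$L\subset\limsup U_{N_j}$. So $\mu(E\cap L)=0$.
\end{proof}

\section{Translations of tori}

For the orbit of a group of translations, one numerical series is enough. Let
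$A$ be a real $m\times n$ matrix. We use supremum norms $|\cdot|$ on $\Z^n$ and
$\|\cdot\|$ on $\T^m$, and write $\lambda$ for Haar measure on $\T^m$. Put
\begin{gather*}
L_A(\psi)=\{y\in\T^m:\|A\bq-y\|<\psi(|\bq|)
\text{ for infinitely many }\bq\in\Z^n\setminus\{0\}\},\\
R(Q,\rho)=\#\{\bq\in\Z^n:|\bq|\le Q,\ \|A\bq\|<\rho\}.
\end{gather*}

\begin{thm}\label{tori}
Let $\psi$ be positive, non-increasing and tend to $0$. Then $L_A(\psi)$ is null
or has full measure according as
\begin{equation}\label{series}
\sum_{k\ge1}\Big(1-\frac{\psi(2^{k+1})}{\psi(2^k)}\Big)
\frac{2^{kn}\psi(2^k)^m}{R(2^k,\psi(2^k))}
\end{equation}
converges or diverges.
\end{thm}

Kim and Neckrasov \cite[Theorem 1.1]{KN} assume that
$\psi(2^{k+1})\le c\,\psi(2^k)$ for some $c<1$ and all large $k$, and their
series does not have the first factor. In general that factor is needed.

\begin{ex}
Let $m=n=1$ and $A=\alpha$. Suppose that $\alpha$ has convergent denominators
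$q_j$ with $\|q_j\alpha\|\le q_j^{-2}$, chosen so that $q_j\ge j^22^{j^2}$ and
$q_j>N_{j-1}$, where $N_j=2^{j^2}q_j$. Let $\psi=1/(j^2q_j)$ on
$(N_{j-1},N_j]$. For $q_j\le2^k\le N_j$, the $\psi(2^k)$-neighborhood of
$\{q\alpha:|q|\le2^k\}$ has measure $\asymp j^{-2}$. So $L_A(\psi)$ is null,
while by \eqref{volume} below the series without the first factor diverges.
\end{ex}

The second moment scheme and the form of the overlap bound \eqref{overlap} are
those of \cite{KN}. What is new is the choice of scales, and the use of a sumset
inequality in place of their exterior algebra estimates. We need the theorem of
Macbeath and Kneser \cite{Kne}: non-empty open sets $V,V'\subset\T^m$ satisfy
$\lambda(V+V')\ge\min\{1,\lambda(V)+\lambda(V')\}$.

\begin{proof}[Proof of Theorem \ref{tori}]
We may assume $\psi\le1/4$. For integers $Q\ge1$, let $V(Q,\rho)$ be the open
$\rho$-neighborhood of $\{A\bq:|\bq|\le Q\}$, and let
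$F(Q,\rho)=\lambda(V(Q,\rho))$. These sets are symmetric, and
\[
V(Q,\rho)+V(Q',\rho')=V(Q+Q',\rho+\rho').
\]
Boundedly many translates of $V(Q,\rho)$ cover $V(2Q,2\rho)$, so
$F(2Q,2\rho)\ll F(Q,\rho)$. For even $Q$ and $\rho\le1/4$ we have
\begin{equation}\label{volume}
F(Q,\rho)\asymp Q^n\rho^m/R(Q,\rho).
\end{equation}
Indeed, the balls of radius $\rho/2$ about the $A\bq$ with $|\bq|\le Q/2$ lie in
$V(Q,\rho)$ and cover no point more than $R(Q,\rho)$ times. The balls of radius
$2\rho$ with $|\bq|\le2Q$ cover each point of $V(Q,\rho)$ at least $R(Q,\rho)$
times.

\emph{Choice of scales.} Put $\rho_k=\psi(2^k)$ and $w_k=1-\rho_{k+1}/\rho_k$.
Let $k_1<k_2<\cdots$ be the $k\ge1$ with
$\lfloor\log_2\rho_{k+1}\rfloor<\lfloor\log_2\rho_k\rfloor$, and let $k_0=0$. Set
\[
Q_i=2^{k_i-1},\qquad r_i=2^{\lfloor\log_2\rho_{k_i}\rfloor},\qquad
V_i=V(Q_i,r_i),\qquad G_i=\lambda(V_i).
\]
Then $Q_{i+1}\ge2Q_i$ and $r_{i+1}\le r_i/2$.

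We claim that \eqref{series} converges exactly when $\sum G_i$ does. For
$k_{i-1}<k\le k_i$ we have $r_i\le\rho_k<2r_i$. So $F(2^k,\rho_k)\ll G_i$ for
these $k$, and their weights $w_k$ sum to at most $1+\log2$. In the other
direction, consider the $k\ge k_i$ with $\rho_k\ge\rho_{k_i}/2$. For these $k$
we have $F(2^k,\rho_k)\gg G_i$ and $\sum w_k\ge1-\prod(1-w_k)>1/2$. Each $k$
occurs in this way for at most two values of $i$. With \eqref{volume}, the claim
follows.

Since $L_A(\psi)\subset\limsup V(4Q_i,2r_i)$, the convergence case is proved.
From now on assume $\sum G_i=\infty$.

\emph{Overlaps.} For $j\le k$ let $G_{jk}=G_{kj}=F(Q_k,r_j)$, which is at least
$\max\{G_j,G_k\}$. The convolution of the indicators of $V_j+V_j$ and $V_k+V_k$
is at least $\lambda(V_j\cap V_k)$ at every point of
$V_j+V_k\supset V(Q_k,r_j)$. Integrating,
\begin{equation}\label{overlap}
\lambda(V_j\cap V_k)\ll G_jG_k/G_{jk}.
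\end{equation}
If $i$ lies between $j$ and $k$, the set measured by $G_{jk}$ contains the sum
of $2^{\min\{|i-j|,|k-i|\}}$ copies of $V_i$. By the sumset inequality,
\begin{equation}\label{growth}
G_{jk}<1\quad\Longrightarrow\quad G_i\le2^{-\min\{|i-j|,|k-i|\}}G_{jk}.
\end{equation}
Fix $j\le I$. For $s\ge0$, consider the $k\le I$ on one given side of $j$ with
\[
G_k\le G_j,\qquad 2^sG_j\le G_{jk}<\min\{1,2^{s+1}G_j\}.
\]
Let $k^*$ be the one farthest from $j$. Applying \eqref{growth} to $k$, which
lies between $j$ and $k^*$, gives
\[
G_k/G_{jk}\le\min\big\{2^{-s},\ 2\cdot2^{-\min\{|k-j|,|k^*-k|\}}\big\}.
\]
The sum over these $k$ is $O((s+1)2^{-s})$, which is summable in $s$. Pairs with
$G_{jk}=1$ are handled by \eqref{overlap} directly. Altogether,
\[
\sum_{j,k\le I}\lambda(V_j\cap V_k)\ll
\Big(\sum_{i\le I}G_i\Big)^2+\sum_{i\le I}G_i .
\]
By the divergence Borel--Cantelli lemma \cite[Lemma DBC]{BV}, the set
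$E=(\limsup V_i)\setminus A\Z^n$ has positive measure.

\emph{Full measure.} Let $y\in E$ and $\bq_0\in\Z^n$. For infinitely many $i$
there is $\bq$ with $|\bq+\bq_0|\le2Q_i$ and $\|A\bq-y\|<r_i\le\psi(2Q_i)$.
Infinitely many different $\bq$ occur, since $y\notin A\Z^n$. Thus
$E+A\Z^n\subset L_A(\psi)$. The group $A\Z^n$ is dense, for otherwise it would
lie in the kernel of a non-trivial character, giving $G_i\ll_Ar_i$ and
$\sum G_i<\infty$. A set of positive measure that is invariant under a dense
subgroup has full measure.
\end{proof}

\section{Properties of $f_A$}

We return to the setting of Section 3. For infinite $A\subset\mathbb N$, define
$f_A$ by \eqref{fA}, using $\mu$ and the open metric balls $B_d(z,r)$. For
Ahlfors regular spaces, the first assertion below answers
\cite[Question 1]{BC}, and the second is \cite[Theorem 6]{BC}.

\begin{prop}
The function $f_A$ is Borel. The sequence $\bf x$ is not BC if and only if some
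$f_A$ vanishes on a set of positive measure.
\end{prop}

\begin{proof}
For fixed $r$ and any set $U$, the function $z\mapsto\mu(U\cap B_d(z,r))$ is
lower semicontinuous. So the upper limit in \eqref{fA} is Borel in $z$. It is
left continuous in $r$, because $\mu(B_d(z,r)\setminus B_d(z,r'))\to0$ as
$r'\uparrow r$. The lower limit may therefore be taken over rational $r$, and
$f_A$ is Borel.

If $\bf x$ is not BC, Theorem \ref{gen} gives a set $E$ of positive measure and
an infinite $A$ along which $\mu(E\cap U_N)\to0$. Then $f_A=0$ at the Lebesgue
density points of $E$.

Conversely, let $f_A=0$ on a set $E$ of finite positive measure. Along a
subsequence of $A$, the functions $\one_{U_N}$ have a weak-$*$ limit $g$ in
$L^\infty(\mu)$. By Lebesgue differentiation, $0\le g\le f_A$ almost everywhere.
So $\mu(E\cap U_N)\to\int_Eg\,d\mu=0$ along this subsequence, and $\bf x$ is not
BC by Theorem \ref{gen}.
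\end{proof}

\end{document}
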